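\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Hardy--Sobolev--Maz'ya inequalities with general weights]{Uniqueness and sharp gradient stability for Hardy--Sobolev--Maz'ya inequalities with general weights in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hardy--Sobolev--Maz'ya inequality on $\R^k\times\R^{n-k}$ with the partial weight $|y|^{-s}$. For $p\neq2$ and $s\neq1$, neither a formula for its extremal functions nor a reduction to an ODE is known. Let $1<p<\infty$, $0<s<p$ and $0<\kappa<1$ be arbitrary. We prove that if $n$ is large and $k\ge\kappa n$, then the extremal function is unique up to symmetries and non-degenerate, and gradient stability holds with the sharp exponent $\max\{2,p\}$. The proof rests on the convergence of the problem to a logarithmic Sobolev inequality, and on a compactness theorem for the linearized $p$-Laplacian that is uniform in the dimension.
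\end{abstract}
\maketitle

\section{Introduction}
Write $x=(y,z)\in\R^k\times\R^m$, with $k\geq 2$, $m\geq1$ and $n=k+m$. Let $1<p<n$, $0<s<\min\{p,k\}$ and $q=\frac{p(n-s)}{n-p}$. The Hardy--Sobolev--Maz'ya inequality \cite{BT,Maz} states that, for $u\in D^{1,p}(\R^n)$,
\begin{equation}\label{hsm}
S\,N(u)^{1/q}\le E(u)^{1/p},\qquad E(u):=\int_{\R^n}|Du|^p\,dx,\quad N(u):=\int_{\R^n}|y|^{-s}|u|^q\,dx .
\end{equation}
Let $S$ be the best constant and $\M$ the set of nonzero functions attaining it. A positive $u\in\M$ solves
\begin{equation}\label{el}
-\Delta_pu=\frac{E(u)}{N(u)}\,|y|^{-s}u^{q-1}.
\end{equation}
Our aim is to determine $\M$ and to bound the distance to $\M$ by the deficit
\[
\delta(u):=E(u)^{1/p}N(u)^{-1/q}-S .
\]

\subsection{Background}
For the Sobolev inequality ($s=0$), the stability question was asked by Brezis and Lieb \cite{BL} and answered for $p=2$ by Bianchi and Egnell \cite{BE}. After the works \cite{CFMP,FN}, Figalli and Zhang \cite{FZ} obtained gradient stability for all $p$ with the optimal exponent $\max\{2,p\}$. More recently, Ma, Zhang and Zhou \cite{MZZ} treated the trace inequality, and Zhou and Zou \cite{ZZ} found the optimal dependence of the constant on the dimension, extending \cite{DEFFL}. All these results start from explicit extremals.

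For \eqref{hsm}, extremals exist by Badiale and Tarantello \cite{BT}, and cylindrically symmetric ones by Secchi, Smets and Willem \cite{SSW}. They are understood in two situations. If $p=2$, a hidden hyperbolic symmetry turns \eqref{el} into an ODE; see Mancini and Sandeep \cite{MS} for uniqueness and \cite{BGKM} for stability. If $s=1$, there is the explicit solution $((1+|y|)^2+|z|^2)^{-\frac{n-p}{2(p-1)}}$. It was shown to be extremal in \cite{FMS} for $p=2$, and by Lin and Ma \cite{LM} for all $p$ and $3\le k\le n-1$. In the latter range, Dai, Fu and Zhang \cite{DFZ} then obtained non-degeneracy and sharp gradient stability. Their paper is our starting point.

Off the lines $p=2$ and $s=1$, equation \eqref{el} is a quasilinear PDE in the two variables $|y|$ and $|z|$. To our knowledge, uniqueness, non-degeneracy and quantitative stability were not known there for any choice of the parameters.

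\subsection{Main results}
Put $j(a)=|a|^{p-2}a$ for $a\in\R^n$, and denote the quadratic form of its derivative by
\[
j'(a)[\xi]=|a|^{p-2}|\xi|^2+(p-2)|a|^{p-4}(a\cdot\xi)^2 .
\]

\begin{theorem}\label{thm1}
Let $1<p<\infty$, $0<s<p$ and $0<\kappa<1$. There are $n_0$ and $c>0$, depending only on $p,s,\kappa$, such that the following holds if $n\ge n_0$ and $\kappa n\le k\le n-1$.

\noindent{\rm(i)} There is a positive function $U=U(|y|,|z|)$, nonincreasing in both variables, such that
\begin{equation}\label{manifold}
\M=\{aU(\lambda y,\lambda z-z'):\ a\ne0,\ \lambda>0,\ z'\in\R^m\}.
\end{equation}
{\rm(ii)} There are bounded functions $\zeta_0,\dots,\zeta_{m+1}$ such that
\begin{equation}\label{nondeg}
\int j'(DU)[D\varphi]\,dx\ge\Bigl(q-1+\frac cn\Bigr)\frac{E(U)}{N(U)}\int|y|^{-s}U^{q-2}\varphi^2\,dx
\end{equation}
for all $\varphi\in C_c^1(\R^n)$ with $\int|y|^{-s}U^{q-1}\zeta_i\varphi\,dx=0$ for $0\le i\le m+1$.
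\end{theorem}

Linearizing \eqref{el} produces the factor $q-1$, and the number of constraints in (ii) is the dimension of $\M$. Thus (ii) is the min-max form of non-degeneracy.

\begin{theorem}\label{thm2}
Let $p,s,n,k$ be as in Theorem \ref{thm1} and let $\gamma=\max\{2,p\}$. There is $c(n,k,p,s)>0$ such that every nonzero $u\in D^{1,p}(\R^n)$ satisfies
\begin{equation}\label{stab}
\delta(u)\ge c(n,k,p,s)\inf_{v\in\M}\Bigl(\frac{\|D(u-v)\|_p}{\|Du\|_p}\Bigr)^{\gamma}.
\end{equation}
No smaller exponent is possible.
\end{theorem}

\begin{remark}
There is no restriction on $p$ or $s$. Since $\kappa$ is arbitrary, for each $(p,s)$ uniqueness, non-degeneracy and sharp stability hold for a set of pairs $(k,m)$ of density one in $\mathbb N^2$. We do not settle low dimensions or the regime $k=o(n)$. The number $n_0$ comes from a compactness argument and is not explicit.
\end{remark}

\begin{remark}\label{sharp}
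To see that $\gamma$ is optimal we adapt the two examples of \cite{FZ}. Take $0\neq\varphi\in C_c^\infty(\{y\ne0,\ DU\ne0\})$, odd in $y_1$, and let $u=U+\tau\varphi(y,z-z')$ with $\tau>0$ small. All extremals are even in $y_1$, so $\|D(u-v)\|_p\ge\tau\|D\varphi\|_p$ for $v\in\M$. For $z'=0$, Taylor expansion gives $\delta(u)=O(\tau^2)$. As $|z'|\to\infty$, we have $E(u)\to E(U)+\tau^pE(\varphi)$ and $N(u)\to N(U)+\tau^qN(\varphi)$, so the limit of $\delta(u)$ is $O(\tau^p)$.
\end{remark}

\subsection{Main ideas of the proof}
As $n\to\infty$ we have $q\to p$, and the measure $|y|^{-s}U^q\,dx$ concentrates at a point of the $(|y|,|z|)$-plane. After subtracting a Hardy term and magnifying, \eqref{hsm} becomes a logarithmic Sobolev inequality. It contains a harmonic potential which confines the direction transversal to the dilations. The minimizers of the limit problem are Gaussians, unique and non-degenerate up to the symmetry. That Sobolev inequalities turn into logarithmic ones in high dimensions is classical; see \cite{BP,DEFFL}.

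The difficulty is to return to finite $n$. The spectral gap is only of order $1/n$, and the coefficient $|DU|^{p-2}$ of the linearized operator is unknown. An eigenfunction could therefore live on a set that the limit does not see. We exclude this by comparing $U$ with a homogeneous Hardy profile through the exact identity \eqref{key}. For $p>2$ we must also control the set where $DU$ is small. This is done by a weighted Hessian estimate in the spirit of Damascelli and Sciunzi \cite{DS}, whose error term can be absorbed because the dimension is large.

Uniqueness follows by linearizing the quotient of two extremals. For $q$ close to $p$ on a fixed bounded domain, a linearization argument for uniqueness is due to Brasco and Lindgren \cite{BrL}. For stability we follow the scheme of \cite{BE,FZ}. As in \cite{ZZ}, we write the deficit by means of Picone's identity and use continuous paths of polarizations.

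\subsection{Structure of the paper}
Section \ref{s2} contains the limit $n\to\infty$ and the uniform compactness theorem. Section \ref{s3} deduces the spectral gap and the uniqueness of symmetric extremals. Section \ref{s4} proves the theorems. Standard facts are collected in two appendices.

\medskip\noindent\textbf{Notation.}
The constants $C,c>0$ are independent of $n$, while $C_n$ may depend on $n$. We write $f\sim g$ if $cg\le f\le Cg$. We put $r_1=|y|$, $r_2=|z|$, $\Omega=\{r_1r_2>0\}$ and
\[
\B(a,a')=|a'|^p-|a|^p-p\,j(a)\cdot(a'-a).
\]
A function of $(r_1,r_2)$ is called \emph{cylindrical}. A \emph{symmetric extremal} is a positive cylindrical element of $\M$ which is nonincreasing in $r_1$ and $r_2$. Vectors in the span of $y/r_1$ and $z/r_2$ are identified with elements of $\R^2$. The truncation of $t$ to $[-M,M]$ is denoted by $t^M$.

\section{Compactness Results}\label{s2}
It suffices to show that every sequence of pairs $(n,k)$ with $n\to\infty$ and $\kappa n\le k<n$ has a subsequence along which the theorems hold, with a fixed $c$ in \eqref{nondeg}. We fix such a sequence, assume that $k/n$ converges, and pass to further subsequences freely. All statements are for large $n$, and the index $n$ is usually omitted. \emph{Until Subsection \ref{bounded} we assume that $m\to\infty$.}

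\subsection{The inequality in rescaled variables}
Let $d_1=k$, $d_2=m$ and
\[
\eps=\frac qp-1=\frac{p-s}{n-p},\quad h=\sqrt\eps,\quad A_1=\frac{k-s}q,\quad A_2=\frac mq,\quad a_i=\eps A_i,\quad \omega_i=\frac{d_i}p-A_i .
\]
Then
\begin{equation}\label{omega}
\omega_1+\omega_2=1,\qquad \omega_1=a_1+\frac sp,\qquad\omega_2=a_2\sim m\eps,\qquad a_1\sim1 .
\end{equation}
Write $r_i=A_i\omega_i^{-1/2}e^{\tau_i}$ and define
\[
X_i=\sqrt{A_i}\,\tau_i,\qquad\eta=\tau_1-\tau_2,\qquad Y=\sqrt{A_2}\,\eta,\qquad\ell=e^{\omega_1\tau_1+\omega_2\tau_2},\qquad\nabla=h^{-1}\ell D,
\]
\[
b=\ell\Bigl(\frac{A_1}{r_1},\frac{A_2}{r_2}\Bigr)=\bigl(\sqrt{\omega_1}\,e^{-\omega_2\eta},\sqrt{\omega_2}\,e^{\omega_1\eta}\bigr),\qquad\beta_i=\frac{b_i}{\sqrt{a_i}} .
\]
We regard cylindrical functions as functions of $X\in\R^2$. On them $\nabla_i=\beta_i\partial_{X_i}$. Define $V$ and $W$ by
\[
1+\eps V=|b|^p,\qquad 1+\eps W=|b|^p+\sum_iA_i^{-1}\partial_{\tau_i}\bigl(|b|^{p-2}b_i^2\bigr).
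\]

Let $u\ge0$ be cylindrical. The image of $d\pi:=u^p\ell^{-p}dx$ in the $X$-plane is $\rho\,dX$, where $\rho$ is a constant multiple of $(r_1^{A_1}r_2^{A_2}u)^p$. Hence
\[
P:=-\ell\,\frac{Du}u=b-\frac hp\nabla\log\rho,\qquad E(u)=\int|P|^p\rho\,dX,
\]
and $N(u)$ is a constant multiple of $\int\rho^{1+\eps}dX$. So \eqref{hsm} reads $E(u)\ge\Lambda\|\rho\|_{1+\eps}$ for a constant $\Lambda$, with equality for extremals. The dilations of $u$ which preserve $E$ translate $\rho$ along the lines $Y=\text{const}$.

Put $\B_0=\B(b,P)$. We have $\rho|P|^p=\rho|b|^p-h\,j(b)\cdot\nabla\rho+\rho\B_0$. For $\psi\in C^1_c(\R^2)$, integration by parts gives
\begin{equation}\label{hardyrep}
\int\psi|P|^pd\pi=\int\psi(1+\eps W+\B_0)\,d\pi+h\int j(b)\cdot\nabla\psi\,d\pi .
\end{equation}

From now on $u$ is a symmetric extremal (see Appendix \ref{appA}), \emph{normalized} by $\|\rho\|_{1+\eps}=1$. Then $E(u)=\Lambda$, and
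\[
d\mu:=\rho^\eps d\pi=N(u)^{-1}|y|^{-s}u^qdx
\]
is a probability measure. Testing \eqref{el} with $\psi u$ gives
\begin{equation}\label{el2}
\int\bigl(\psi|P|^p-h\,j(P)\cdot\nabla\psi\bigr)d\pi=\Lambda\int\psi\,d\mu .
\end{equation}
Together with \eqref{hardyrep}, this yields
\begin{equation}\label{key}
\int\psi\Bigl(W+\frac{\B_0}\eps+\frac{1-\rho^\eps}\eps\Bigr)d\pi=\frac{\Lambda-1}\eps\int\psi\,d\mu+\frac1h\int\bigl(j(P)-j(b)\bigr)\cdot\nabla\psi\,d\pi .
\end{equation}
By Hardy's inequality in $y$ and in $z$, we have $|b|^p+|P|^p\in L^1(\pi)$. Let $\theta_R=\theta(X/R)$ be standard cutoffs. Using them and mollifying, we extend \eqref{key} to all bounded $\psi\in W^{1,1}_{\rm loc}(\R^2)$ for which the last integral converges absolutely.

The arithmetic-geometric mean inequality gives $|b|\ge1$. So by \eqref{breg}, the function $Z=|\nabla\log\rho|/|b|$ satisfies
\begin{equation}\label{Z}
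\frac{Z^2}{1+hZ}\le C\frac{\B_0}\eps,\qquad Z\le C\Bigl(1+\frac{\B_0}\eps\Bigr),\qquad|P|\le|b|(1+hZ).
\end{equation}

\begin{lemma}\label{weights}
We have
\begin{equation}\label{V}
V\ge c\min\{Y^2,|Y|\},\quad\eps|\beta|^2\le\frac Cm|b|^2,\quad|b|^{p-2}|\beta|^2\le C+\frac CmV,\quad W\ge\frac V2-C .
\end{equation}
Let $0\le\sigma\in W^{1,1}_{\rm loc}(\R^2)$, $K(\sigma):=\int(\sigma+|\nabla\sigma|/|b|)\,dX$ and $0\le w\in L^1(\R^2)$. Then $\|e^{-|\eta|}\sigma\|_2\le CK(\sigma)$, and
\begin{equation}\label{ent}
\int\sigma\frac{(w^\eps-1)_+}\eps\,dX\le C\|w\|_1^{1/4}\|\sigma\|_1^{1/2}K(\sigma)^{1/2}+C\int\sigma\Bigl(1+\frac Vm\Bigr)dX .
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi(\eta)=\log|b|=-\omega_2\eta+\frac12\log(\omega_1+\omega_2e^{2\eta})$ is convex, $\phi(0)=\phi'(0)=0$, and $\phi''\sim\omega_2$ on $[-1,1]$. Thus
\begin{equation}\label{phi}
\phi\ge cm\eps\min\{\eta^2,|\eta|\},
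\end{equation}
which gives the first bound in \eqref{V}. The second follows from $A_i\ge cm$.

Let $\lambda=b_2^2/|b|^2=\phi'+\omega_2$, so that $\lambda'\le2\lambda$. For $\eta\le1$ we have $\lambda\le C\omega_2$. For $\eta\ge1$ we have $\phi(\eta)\ge\int_{\eta-1}^\eta\phi'\ge e^{-2}\lambda(\eta)-\omega_2$. Since also $\lambda\le1$, we obtain $\lambda\le C(\omega_2+1-|b|^{-p})$. Multiplying by $|b|^p/\omega_2$ and using $\beta_1\le C|b|$ gives the third bound. The fourth follows because $|W-V|\le C|b|^{p-2}|\beta|^2$.

Since $\beta_i/|b|\ge ce^{-|\eta|}$, the $L^2$ bound is the embedding $W^{1,1}(\R^2)\subset L^2$ applied to $e^{-|\eta|}\sigma$. Next, $2w^\eps\le(we^{-2|\eta|})^{2\eps}+e^{4\eps|\eta|}$. For $|\eta|\ge1$, \eqref{phi} and convexity give $e^{4\eps|\eta|}-1\le\frac Cm(|b|^p-1)$. Hence
\[
\frac{w^\eps-1}\eps\le4\bigl(we^{-2|\eta|}\bigr)^{1/4}+C+\frac CmV .
\]
H\"older's inequality for $\sigma^{1/2}\cdot(\sigma e^{-|\eta|})^{1/2}\cdot w^{1/4}$, with exponents $2,4,4$, gives \eqref{ent}.
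\end{proof}

\subsection{Convergence of the extremals}
Locally uniformly in $X$, the vector $b$ tends to a constant unit vector $e$, and $\nabla$ tends to an operator $\nabla^\infty$ with constant positive coefficients. Moreover $Y$ tends to a nonzero linear function, and $W-p\omega_1Y^2$ tends to a constant. Put $W_\infty=\lim W$ and $\Gamma(t)=\frac1pj'(e)[\nabla^\infty t]$. Choose linear coordinates $\xi_1,\xi_2$, with $\xi_2$ proportional to $\lim Y$, such that
\[
\Gamma(t)=t_{\xi_1}^2+t_{\xi_2}^2,\qquad W_\infty=\tfrac12\varkappa(\varkappa-1)\xi_2^2+\text{const},\qquad\varkappa>1 .
\]
Let $d\mu_\infty=\rho_\infty dX$ be the probability measure with density proportional to $e^{-(\xi_1^2+\varkappa\xi_2^2)/2}$, and let
\[
\mathcal F(w)=\int\Bigl(\frac{\Gamma(w)}{2w}+W_\infty w-w\log w\Bigr)dX .
\]
On probability densities, $\mathcal F(w)$ equals a constant plus
\[
\int\Bigl(\frac{w_{\xi_1}^2+\varkappa^{-1}w_{\xi_2}^2}{2w}-w\log w\Bigr)dX+\frac{\varkappa-1}{2\varkappa}\int w\Bigl(\frac{w_{\xi_2}}w+\varkappa\xi_2\Bigr)^2dX .
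\]
By the logarithmic Sobolev inequality and its equality cases \cite{Gr,Ca}, the first integral is minimized exactly by the translates of $\rho_\infty$. So the minimizers of $\mathcal F$ are the translates of $\rho_\infty$ in $\xi_1$.

Expansion in Hermite polynomials shows that $\int\Gamma(t)\,d\mu_\infty\ge\int t^2d\mu_\infty$ if $t$ has mean zero, with equality only for multiples of $\xi_1$. Consequently, for $t\in L^2(\mu_\infty)$,
\begin{equation}\label{gauss}
\int\Gamma(t)\,d\mu_\infty\le\int t^2d\mu_\infty\ \text{ and }\ \int t\,d\mu_\infty=\int t\tanh\xi_1\,d\mu_\infty=0\quad\Longrightarrow\quad t=0 .
\end{equation}

\begin{proposition}\label{conv}
For any sequence of normalized symmetric extremals, $\Lambda=1+O(\eps)$ and $\int\B_0\,d\pi\le C\eps$. After dilations and along a subsequence, $\rho$ and $\rho^{1+\eps}$ tend to $\rho_\infty$ in $L^1(\R^2)$ and a.e., and $P\to e$ a.e.
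\end{proposition}

\begin{proof}
\emph{Step 1: bounds.} Let $w$ be the probability density proportional to $\rho_\infty\theta_R^{p+2}$. By \eqref{hardyrep}, \eqref{taylor} and dominated convergence, the function with density $w$ satisfies $E/\|w\|_{1+\eps}=1+\eps\mathcal F(w)+o(\eps)$. Letting $R\to\infty$ gives
\begin{equation}\label{upper}
\limsup\frac{\Lambda-1}\eps\le\mathcal F(\rho_\infty).
\end{equation}
By \eqref{hardyrep}, $(1-C\eps)\|\rho\|_1\le\Lambda$, so $\|\rho\|_1\le2$. Let
\[
J=\int\Bigl(1+V+\frac{\B_0}\eps+\frac{(1-\rho^\eps)_+}\eps\Bigr)d\pi<\infty .
\]
Then $K(\rho)\le CJ$ by \eqref{Z}. Identity \eqref{key} with $\psi=1$ and Lemma \ref{weights} give $J\le C+CJ^{1/2}+CJ/m$. So $J\le C$, and $\int|1-\rho^\eps|\,d\pi\le C\eps$ by \eqref{ent}. In particular $\|\rho\|_1$ and $\Lambda$ are $1+O(\eps)$.

\emph{Step 2: a nonzero limit.} The bound on $J$ gives $\pi(\{|Y|>R\})\le C/R$ for $R\geq1$, and $\pi(\{\rho<\lambda\})\le C/|\log\lambda|+o(1)$ for $0<\lambda<1$. Hence $\int_{|Y|\le R}\rho^{3/2}\ge c$ for a fixed $R$. Tile this strip by unit squares $Q$ and sum the inequalities
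\[
\int_Q\rho^{3/2}\le C\|\rho\|_{L^{3/2}(Q)}^{1/2}\|\rho\|_{W^{1,1}(Q)} .
\]
We find a square with $\|\rho\|_{L^{3/2}(Q)}\ge c$, and a dilation moves it into a fixed ball. By Rellich's theorem, $\rho\to\rho_0\ne0$ in $L^{3/2}_{\rm loc}$ and a.e. By Fatou's lemma, $\mathfrak m:=\|\rho_0\|_1\le1$ and $\rho_0\log\rho_0\in L^1$.

\emph{Step 3: identification.} Take $\psi=\theta_R$ in \eqref{key}. On its support $|j(P)-j(b)|\le C(\B_0^{1/2}+\B_0)$, so the last term is at most $C/R$ for large $n$. There, on the set $G=\{Z\le h^{-1/2}\}$, \eqref{taylor} gives $\rho\B_0/\eps=(1+o(1))\Gamma(\rho)/(2\rho)$. Also $\int_{G^c}\rho Z\to0$ by \eqref{Z}. Hence $1_G\,\partial_X\rho$ is locally bounded in $L^1$ and tends to $\partial_X\rho_0$ in distributions. Since $(w,\xi)\mapsto|\xi|^2/w$ is convex, lower semicontinuity applies. Letting $n\to\infty$ and then $R\to\infty$, and using \eqref{upper}, we get $\mathcal F(\rho_0)\le\mathfrak m\mathcal F(\rho_\infty)$.

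On the other hand, $\mathcal F(\rho_0)=\mathfrak m\mathcal F(\rho_0/\mathfrak m)-\mathfrak m\log\mathfrak m$. So $\mathfrak m=1$ and $\rho_0$ minimizes $\mathcal F$. After a further dilation, $\rho_0=\rho_\infty$. Convergence of the masses gives convergence in $L^1$. Finally, $\int\B_0\,d\pi\to0$ gives $P\to e$ a.e. along a subsequence.
\end{proof}

\subsection{The set where the gradient is small, for $p>2$}
Let $\mathcal T$ be the set of bounded functions in $W^{1,\min\{2,p\}}_{\rm loc}(\Omega)$, and let $d\nu=|P|^{p-2}d\pi$. For $t\in\mathcal T$ define
\[
\D(t)=\int|\nabla t|^2d\nu\quad(p>2),\qquad\D(t)=\int\Bigl(|P|+\frac{h|\nabla t|}{1+|t|}\Bigr)^{p-2}|\nabla t|^2d\pi\quad(p\le2).
\]
In both cases $\D(\lambda t)\le\lambda\D(t)$ for $0<\lambda\le1$. If $p\le2$ we put $\chi=1$. If $p>2$ we use the following cutoff.

\begin{lemma}\label{cut}
Let $p>2$. There are $\delta_0\in(0,\frac14)$, independent of $n$, and a locally Lipschitz function $\chi:\R^2\to[0,1]$, equal to $0$ where $|P|\le\delta_0|b|$ and to $1$ where $|P|\ge2\delta_0|b|$, such that every cylindrical $t\in\mathcal T$ satisfies
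\[
\int t^2|\nabla\chi|^2d\nu+\frac1\eps\int t^2(1-\chi)^2d\mu\le C\D(t)+C\int t^2\chi^2|\beta|^2d\nu .
\]
\end{lemma}

\begin{proof}
Let $f=-\log u$ and $f_i=\partial_{r_i}f\ge0$. By \eqref{el}, $\dv j(Df)-(p-1)|Df|^p$ is a positive multiple of $r_1^{-s}u^{q-p}$. It is therefore nonincreasing in $r_i$. Differentiating, with the regularity recalled in Appendix \ref{appB}, we get
\begin{equation}\label{diff}
\dv\bigl(u^pj'(Df)Df_i\bigr)\le\frac{d_i-1}{r_i^2}\,u^p|Df|^{p-2}f_i\qquad\text{weakly in }\Omega .
\end{equation}
Suppose first that $t$ has compact support. Test \eqref{diff} with $t^2/(\max\{f_i,\lambda'\}+\lambda)$. Let $\lambda'\to0$, apply Young's inequality, and let $\lambda\to0$. This gives
\begin{equation}\label{hess}
\int_{\{f_i>0\}}t^2|\nabla\log f_i|^2d\nu\le C\D(t)+C\int t^2\beta_i^2\,d\nu .
\end{equation}
Note that $|\nabla\log|Df||\le\sum_i1_{\{f_i>0\}}|\nabla\log f_i|$ a.e.

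Next apply Hardy's inequalities $\int g^2r_i^{-2}dx\le\frac4{(d_i-2)^2}\int(\partial_{r_i}g)^2dx$ to $g=tu^{p/2}(|Df|^{(p-2)/2}-\lambda)_+$, and let $\lambda\to0$. With \eqref{hess} we obtain
\[
\int t^2|b|^2d\nu\le C\int t^2|P|^2d\nu+C\eps\D(t)+C\eps\int t^2|\beta|^2d\nu .
\]
The last term is absorbed, since $\eps|\beta|^2\le C|b|^2/m$. Using also \eqref{el2} with $\psi=t^2$, we get
\begin{equation}\label{hardy2}
\int t^2|b|^2d\nu+\int t^2d\mu\le C_1\int t^2|P|^2d\nu+C\eps\D(t).
\end{equation}
As $\D(\theta_R)\to0$, both \eqref{hess} and \eqref{hardy2} extend to all cylindrical $t\in\mathcal T$ with $\D(t)<\infty$.

Choose $\delta_0$ with $8C_1\delta_0^2\le1$, and let $\chi$ be the piecewise linear function of $|P|/|b|$ with the stated values. Then $|\nabla\chi|\le C|\nabla\log|Df||+C|\beta|$. By \eqref{hess},
\[
I:=\int t^2|\nabla\chi|^2d\nu\le C\D(t)+C\int t^2|\beta|^2d\nu<\infty .
\]
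The function $t_1=t(1-\chi)$ vanishes unless $|P|\le2\delta_0|b|$. For it, the first term on the right of \eqref{hardy2} is absorbed. Thus
\[
\int t_1^2d\mu\le C\eps(\D(t)+I),\qquad\int t_1^2|\beta|^2d\nu\le\frac Cm(\D(t)+I).
\]
Write $t=t\chi+t_1$ in the bound for $I$ and absorb $CI/m$. The lemma follows.
\end{proof}

\subsection{A compact embedding, uniform in the dimension}

\begin{lemma}\label{tail}
Let $t\in\mathcal T$ be cylindrical with $\D(t)+\int t^2d\mu\le1$, and let $\sigma=(1+t^2)\chi^2\rho$. Then
\begin{gather*}
\int\sigma\Bigl(1+V+\frac{|1-\rho^\eps|}\eps\Bigr)dX+\|e^{-|\eta|}\sigma\|_2+\|\sigma\|_{1+\eps}\le C,\\
\frac1\eps\int t^2(1-\chi)^2d\mu+\int|\nabla\chi|^2d\pi\le C .
\end{gather*}
\end{lemma}

\begin{proof}
Put $\psi=(1+t^2)\chi^2$ and $J=\int\sigma\bigl(1+V+\B_0/\eps+(1-\rho^\eps)_+/\eps\bigr)dX$. This is finite because $t$ is bounded. We have $\int\psi\,d\mu\le2$ and $\|\sigma\|_1\le2+\eps J$. We claim that there is a function $\mathsf e\ge0$ with $\int\mathsf e\,d\pi\le C+CJ/m$ and
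\begin{equation}\label{young}
\frac1h|j(P)-j(b)||\nabla\psi|\le\frac{\psi\B_0}{2\eps}+C\mathsf e,\qquad\frac{|\nabla\psi|}{|b|}\le C\psi(1+Z)+C\mathsf e .
\end{equation}

\emph{The case $p>2$.} Take $\mathsf e=|P|^{p-2}|\nabla\sqrt\psi|^2$. On the support of $\psi$ we have $|P|\ge\delta_0|b|$, so \eqref{young} follows from \eqref{breg} and Young's inequality. Moreover $|P|^{p-2}\le C|b|^{p-2}+C\B_0/|b|^2$. By \eqref{V},
\[
\int\psi|\beta|^2d\nu\le C\int\sigma\Bigl(1+\frac{V+\B_0/\eps}m\Bigr)dX\le C+\frac{CJ}m .
\]
Lemma \ref{cut}, applied to $\sqrt{1+t^2}$, now bounds $\int\mathsf e\,d\pi$.

\emph{The case $p\le2$.} Let $\mathsf e$ be the integrand of $\D(t)$ and put $\lambda=|\nabla t|/(1+|t|)$. Then $|\nabla\psi|\le C\psi\lambda$ and $\mathsf e\sim\psi(|P|+h\lambda)^{p-2}\lambda^2$. Where $h\lambda\le|b|+|P|$, the first inequality in \eqref{young} follows from \eqref{breg} and Young's inequality. Elsewhere it follows from $|j(P)-j(b)|\le C(h\lambda)^{p-1}$. Where $\lambda\le|b|+|P|$, the second inequality follows from \eqref{Z}. Elsewhere $\mathsf e\ge c\psi\lambda^p\ge c\psi\lambda$. The claim is proved.

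By \eqref{young} and \eqref{Z}, $K(\sigma)\le C(1+J)$. Then \eqref{key}, \eqref{young} and Lemma \ref{weights} give
\[
J\le C+CJ/m+C(1+\eps J)^{1/2}(1+J)^{1/2}.
\]
So $J\le C$. The first assertion now follows from Lemma \ref{weights} with $w=\rho$ and $w=\sigma$. The second follows from Lemma \ref{cut}, and is trivial if $p\leq2$.
\end{proof}

We say that measurable sets $G_n\subset\R^2$ are \emph{exhausting} if $1_{G_n}\to1$ locally in measure. By Egorov's theorem, a sequence that converges a.e. converges uniformly on suitable exhausting sets.

\begin{proposition}\label{compact}
Let the extremals converge as in Proposition \ref{conv}. Let $t_n\in\mathcal T$ be cylindrical with $\D(t_n)+\int t_n^2d\mu\le C$. Then
\begin{equation}\label{ui}
\lim_{M\to\infty}\limsup_{n\to\infty}\int_{\{|t_n|>M\}}t_n^2\,d\mu=0 .
\end{equation}
Along a subsequence, $t_n\to t$ a.e., and for all exhausting sets $G_n$,
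\begin{equation}\label{lsc}
\int\Gamma(t)\,d\mu_\infty:=\sup_M\int\Gamma(t^M)\,d\mu_\infty\le\liminf\int_{G_n}\Gamma(t_n)\,d\pi .
\end{equation}
In particular, $\int t_n^2d\mu\to\int t^2d\mu_\infty$, and $\int t_n\zeta\,d\mu\to\int t\zeta\,d\mu_\infty$ for bounded $\zeta$.
\end{proposition}

\begin{proof}
After multiplying $t_n$ by a constant, Lemma \ref{tail} applies. By that lemma, to prove \eqref{ui} it is enough to estimate $\int_{\{|t_n|>M\}}\sigma\,dX$. The part where $\rho<\lambda$ or $|Y|>R$ contributes at most $C/|\log\lambda|+C/R+o(1)$. The remaining set has Lebesgue measure at most $C/(\lambda M)^2$, and $\sigma$ is bounded in $L^2$ on it. This proves \eqref{ui}.

Let $w=\chi\rho$. Since $P\to e$ a.e., $w\to\rho_\infty$ in $L^1$. Fix a ball $B$. By \eqref{Z} and Lemma \ref{tail},
\[
\int_B\Bigl(\frac{\rho Z^2}{1+hZ}+\rho Z+\rho|\nabla\chi|^2+\frac{w|\nabla t_n|^2}{1+hZ+h|\nabla t_n|}\Bigr)dX\le C .
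\]
By the Cauchy--Schwarz inequality, for measurable $H\subset B$,
\[
\int_H\bigl(|\nabla w|+w|\nabla t_n|\bigr)dX\le C\bigl(\pi(H)+h\bigr)^{1/2}.
\]
So $\partial_Xw$ and $w\,\partial_Xt_n$ are equi-integrable on $B$. The functions $wt_n^M$ are bounded in $W^{1,1}(B)$. A diagonal argument gives $t_n\to t$ a.e., and $t\in L^2(\mu_\infty)$ by Fatou's lemma. Weakly in $L^1(B)$,
\[
w\,\partial_Xt_n^M=\partial_X(wt_n^M)-t_n^M\partial_Xw\ \rightharpoonup\ \rho_\infty\partial_Xt^M .
\]
By equi-integrability, multiplying by $1_{G_n}$ does not change this limit. Now \eqref{lsc} follows from the convexity of $(w,\xi)\mapsto|\xi|^2/w$ and from $w\le\rho$.
\end{proof}

\section{Spectral Gaps}\label{s3}
Let $U$ be a normalized symmetric extremal, dilated as in Proposition \ref{conv}. Unless stated otherwise, $\rho,P,\pi,\mu$ now refer to $U$.

\subsection{The linearized operator}
Put $\zeta_0=1$, $\zeta_i=\sqrt m\,z_i/|z|$ for $1\le i\le m$, and $\zeta_{m+1}=\tanh\xi_1$. Define
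\[
\mathcal E(t)=\frac1p\int j'(P)[\nabla t]\,d\pi=\frac1{p\eps}\int U^2j'(DU)[Dt]\,dx .
\]
Note that $\D\le C\mathcal E$.

\begin{proposition}\label{gap}
There are $c_0,C_0>0$ such that, for large $n$ and all $t\in\mathcal T$,
\begin{equation}\label{G}
\mathcal E(t)+C_0\sum_{i=0}^{m+1}\Bigl(\int t\zeta_i\,d\mu\Bigr)^2\ge(1+c_0)\int t^2d\mu .
\end{equation}
\end{proposition}

\begin{proof}
Expand $t$ in orthonormal products of spherical harmonics of degree $l_1$ in $y$ and degree $l_2$ in $z$. Choose the basis so that it contains $\zeta_0,\dots,\zeta_m$. Both sides of \eqref{G} split. A coefficient, again called $t$, is a cylindrical element of $\mathcal T$ and has energy $\mathcal E(t)+\int V_l\,t^2d\pi$, where
\[
V_l=|P|^{p-2}\sum_{i=1}^2\frac{l_i(l_i+d_i-2)}{pA_i}\,\beta_i^2\ \longrightarrow\ v_l:=l_1\lim\frac{\omega_1}{a_1}+l_2\quad\text{a.e.}
\]
As $V_l$ increases with $l_1$ and $l_2$, it suffices to treat $l=(0,0),(0,1),(0,2),(1,0)$.

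Suppose that no constants work for one of these. Then along a subsequence there are $t_n$ with $\int t_n^2d\mu=1$ and energy at most $1+o(1)$, whose moments in \eqref{G} tend to zero. Proposition \ref{compact} and Fatou's lemma give a limit $t$ with
\[
\int\Gamma(t)\,d\mu_\infty+v_l\le1=\int t^2d\mu_\infty .
\]
For $l=(0,0)$ this contradicts \eqref{gauss}. For $l=(0,1)$ it makes $t$ a nonzero constant, although its mean is zero. In the other two cases $v_l>1$, by \eqref{omega} and $s>0$.
\end{proof}

\subsection{Uniqueness of the symmetric extremal}
Let
\[
\Phi(\lambda)=\frac{\lambda^{1+\eps}-1}{1+\eps}-(\lambda-1)\ge0 .
\]
Since $\Phi''(\lambda)=\eps\lambda^{\eps-1}$, we have $\Phi(\lambda)\le C\eps(\lambda-1)^2$ on bounded subsets of $[0,\infty)$. Also $\Phi(\lambda)=(\frac12+o(1))\eps(\lambda-1)^2$ as $\lambda\to1$, uniformly in $n$.

\begin{proposition}\label{uniq}
For large $n$, the symmetric extremal is unique up to dilations and positive factors.
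\end{proposition}

\begin{proof}
Otherwise, along a subsequence, there is a normalized symmetric extremal $\tilde U$ not obtained from $U$ in this way. We may assume that it also converges as in Proposition \ref{conv}. By the intermediate value theorem, a further translation of $\tilde\rho$ by $o(1)$ along the dilations gives
\begin{equation}\label{mom}
\int\tanh\xi_1\,d\tilde\mu=\int\tanh\xi_1\,d\mu .
\end{equation}
Let $G=\tilde\rho/\rho$ and let $\bar G$ be its truncation to $[\frac12,2]$. Put
\[
d^2=\int(\bar G-1)^2\,d(\mu+\tilde\mu),\qquad t_n=\frac{\bar G-1}d .
\]
Then $0<d\to0$.

We first discard the energy of the set $\{G>2\}$, using minimality. The functions with densities $(G\wedge2)\rho$ and $(G\vee2)\rho$ have energies with sum $3\Lambda$. Apply Picone's identity \eqref{picone} to the first and \eqref{hsm} to the second. This gives
\[
\frac1\Lambda\int_{\{G<2\}}G\,\B(P,\tilde P)\,d\pi\le3-\|G\vee2\|_{L^{1+\eps}(\mu)}-\int(G\wedge2)\,d\mu .
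\]
Let $a=\int(G^{1+\eps}-2^{1+\eps})_+\,d\mu\le\tilde\mu(\{G>2\})$. The norm above equals $(2^{1+\eps}+a)^{1/(1+\eps)}$ and is at most $3$. So it is at least $2+3^{-\eps}a/(1+\eps)$. Since $\int(G\wedge2)^{1+\eps}d\mu=1-a$, we obtain
\begin{equation}\label{two}
\frac1\Lambda\int_{\{G<2\}}G\,\B(P,\tilde P)\,d\pi\le\int\Phi(G\wedge2)\,d\mu+2\eps\,\tilde\mu(\{G>2\})\le C\eps d^2 .
\end{equation}

On $\{\frac12<G<2\}$ we have $\tilde P-P=-hd\,\nabla t_n/(pG)$. Also $d(1+|t_n|)\le2$. By \eqref{breg} and \eqref{two}, $\D(t_n)$ is bounded, whether it is formed with $U$ or with $\tilde U$. So Proposition \ref{compact} applies with both extremals. It gives $t_n\to t$ a.e. and $\int t^2d\mu_\infty=\frac12$. By \eqref{ui},
\begin{equation}\label{small}
(\mu+\tilde\mu)(\{|G-1|>\lambda\})=o(d^2)\qquad\text{for each }\lambda>0 .
\end{equation}
Divide the first inequality in \eqref{two} by $\eps d^2/2$. Use \eqref{taylor} and \eqref{lsc} on the left, and \eqref{small} on the right. We get $\int\Gamma(t)\,d\mu_\infty\le\int t^2d\mu_\infty$.

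Finally, $\int\zeta\,(G^{1+\eps}-1)\,d\mu=0$ for $\zeta=1$ and, by \eqref{mom}, for $\zeta=\tanh\xi_1$. Dividing by $d$ and using \eqref{small} gives $\int t\zeta\,d\mu_\infty=0$. This contradicts \eqref{gauss}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s4}

\subsection{A local estimate}
Fix a large $n$. Let $\M_0$ be the right-hand side of \eqref{manifold}, and let $F(v)=E(v)-S^pN(v)^{p/q}\ge0$.

\begin{proposition}\label{local}
For every $v$ in a neighbourhood of $U$ in $D^{1,p}(\R^n)$ there is $U'\in\M_0$ with $\|D(v-U')\|_p^\gamma\le C_nF(v)$.
\end{proposition}

\begin{proof}
\emph{Step 1: normalization.} For $v$ near $U$, the energy $E(v_-)$ is small. So
\[
F(v)\ge E(v_-)-C_nN(v_-)\ge\tfrac12E(v_-).
\]
As $F(|v|)=F(v)$, we may assume that $v=gU$ with $g\ge0$.

We may also assume that
\begin{equation}\label{orth}
\int(g^q-1)\zeta_i\,d\mu=0\qquad(0\le i\le m+1).
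\end{equation}
Indeed, $z'\cdot\int\frac{z+z'}{|z+z'|}\,d\mu>0$ for $z'\ne0$. By Brouwer's theorem, a small translation of $v$ achieves the conditions with $1\le i\le m$. A factor close to $1$ then achieves the condition $i=0$, and a dilation close to the identity achieves $i=m+1$. Each operation preserves the earlier conditions.

Put $\mathcal R(g)=\int\B(gDU,D(gU))\,dx$. By \eqref{picone} and \eqref{breg},
\begin{equation}\label{FR}
F(v)=\mathcal R(g)-\Lambda\int\Phi(g^p)\,d\mu,\qquad\mathcal R(g)\sim\int\bigl(g|DU|+U|Dg|\bigr)^{p-2}U^2|Dg|^2dx .
\end{equation}
Hence, using H\"older's inequality if $p<2$,
\begin{equation}\label{dist}
\|UDg\|_p^\gamma\le C_n\mathcal R(g),\qquad\|g-1\|_{L^p(\mu)}^\gamma\le C_n\int\Phi(g^p)\,d\mu\le C_n\mathcal R(g).
\end{equation}
Identity \eqref{picone} for $|g-1|$ and Young's inequality give
\[
\|D(v-U)\|_p\le C\|UDg\|_p+C\|g-1\|_{L^p(\mu)} .
\]
So it suffices to prove that $\mathcal R(g)\le C_nF(v)$ near $U$.

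Suppose this fails. Then there are $g_jU\to U$ satisfying \eqref{orth}, with
\begin{equation}\label{contra}
0<\delta_j^2:=\mathcal R(g_j)\to0,\qquad\delta_j^{-2}\Lambda\int\Phi(g_j^p)\,d\mu\to1 .
\end{equation}
Let $t_j$ be the truncation of $g_j-1$ to $[-\frac12,\frac12]$, divided by $\delta_j$.

\emph{Step 2: the limit.} The set $\mathcal O=\Omega\cap\{DU\ne0\}$ is open and has full measure. By \eqref{FR} and \eqref{dist}, $t_j$ is bounded in $L^2(\mu)$ and in $W^{1,\min\{2,p\}}_{\rm loc}(\mathcal O)$. If $p\le2$, it is also bounded in $W^{1,p}_{\rm loc}(\Omega)$. Along a subsequence, $t_j\to t$, $g_j\to1$ and $Dg_j\to0$ a.e. Since $|g_j^q-1-q\delta_jt_j|\le C_n\Phi(g_j^p)$, the conditions \eqref{orth} give $\int t\zeta_i\,d\mu=0$ for all $i$.

We may assume that the limits
\[
\alpha_M=\lim_j\delta_j^{-2}\int_{\{|t_j|>M\}}\B(g_jDU,D(g_jU))\,dx
\]
exist for all integers $M$. They decrease to some $\alpha\in[0,1]$. Egorov's theorem, \eqref{taylor} and weak lower semicontinuity give $\frac{\eps p^2}2\mathcal E(t^M)\le1-\alpha$.

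Inequality \eqref{G} holds for $t^M$. If $p\le2$, this is because $t^M\in\mathcal T$. If $p>2$, the functions $t_j^M\in\mathcal T$ have bounded $\mathcal E$. By Mazur's lemma, convex combinations of them converge to $t^M$ in $L^2(\mu)$ and with respect to $\mathcal E$. Letting $M\to\infty$, we obtain
\begin{equation}\label{bulk}
(1+c_0)\frac{\eps p^2}2\int t^2d\mu\le1-\alpha .
\end{equation}

\emph{Step 3: large values.} We claim that, with $C$ independent of $n$,
\begin{equation}\label{large}
\int_{\{g_j>2\}}g_j^q\,d\mu=o(\delta_j^2),\qquad\lim_{M\to\infty}\limsup_j\int_{\{|t_j|>M\}}t_j^2\,d\mu\le C\alpha .
\end{equation}
Let $H(g)=(g-\frac32)_+$ if $p>2$, and $H(g)=|(g\vee\frac12)^{p/2}-1|^{2/p}$ if $p\le2$. In the second case $|H'|=(H/g)^{1-p/2}\le C$ for a.e. $g>\frac12$. In both cases \eqref{FR} gives $\mathcal R(H(g))\le C\mathcal R(g)$, and $H(g)^p\le C_n\Phi(g^p)$. Applying \eqref{hsm} and \eqref{picone} to $H(g_j)U$, we get
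\[
\|H(g_j)\|_{L^q(\mu)}^p\le C_n\delta_j^2 .
\]
This proves the first part of \eqref{large}. If $p\le2$, it also shows that $t_j^2$ is bounded in $L^{q/p}(\mu)$, which proves the second part.

Let $p>2$ and $t_j'=(|t_j|-M)_+$. By \eqref{FR}, $\limsup_j\eps\D(t'_j)\le C\alpha_M$. Apply Lemma \ref{tail} to a constant multiple of the quadratic mean of $t_j'$ over the products of spheres $\{r_1,r_2=\text{const}\}$. Taking this mean does not increase $\D$. For every cylindrically symmetric compact set $\mathcal K\subset\mathcal O$, the lemma and H\"older's inequality give
\[
\int t_j'^2d\mu\le\int_{\mathcal K}t_j'^2d\mu+C_n\,\mu(\mathcal K^c)^{\frac\eps{1+\eps}}+C\eps\Bigl(\D(t_j')+\int t_j'^2d\mu\Bigr).
\]
By the Sobolev embedding near $\mathcal K$, the first term on the right tends to zero as $M\to\infty$, uniformly in $j$. Letting $\mathcal K$ exhaust $\mathcal O$ proves \eqref{large}.

\emph{Step 4: conclusion.} On $\{|t_j|\le M\}$ we have $\Phi(g_j^p)=(\frac{\eps p^2}2+o(1))\delta_j^2t_j^2$. On $\{g_j\le2\}$ we have $\Phi(g_j^p)\le C\eps\delta_j^2t_j^2$. Therefore \eqref{contra}, \eqref{bulk} and \eqref{large} give
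\[
1\le\frac\Lambda{1+c_0}(1-\alpha)+C\eps\alpha .
\]
This is impossible once $n$ is so large that $\Lambda<1+c_0$ and $C\eps<1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) By Proposition \ref{local} and invariance, $\M_0$ is open and closed in $\M$. Let $v\in\M$. By Appendix \ref{appA}, we may assume that $v>0$, and its Steiner symmetrization $v^*$ in $z$ is a symmetric extremal. So $v^*\in\M_0$ by Proposition \ref{uniq}.

Polarizations with respect to half-spaces $\{z\cdot\omega<\tau\}$ preserve $E$ and $N$. A suitable sequence of iterated polarizations of $v$ converges to $v^*$ in $L^{np/(n-p)}$ \cite{BS}. Since $E$ is constant along it and equals $E(v^*)$, the convergence holds in $D^{1,p}$. Hence one of the iterates lies in $\M_0$.

In the same way, the polarization of an extremal $w$ depends continuously on $\tau$ in $D^{1,p}$, and tends to $w$ as $\tau\to\infty$. So each iterate is joined to $v$ by a path in $\M$. Therefore $v\in\M_0$.

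(ii) Put $t=\varphi/U\in\mathcal T$. We have
\[
j'(DU)[D\varphi]=U^2j'(DU)[Dt]+(p-1)\,j(DU)\cdot D(t^2U).
\]
By \eqref{el} and \eqref{G},
\[
\int j'(DU)[D\varphi]\,dx\ge\bigl((q-p)(1+c_0)+(p-1)\Lambda\bigr)\int t^2d\mu .
\]
Since $E(U)=\Lambda\to1$ and $q-p\sim1/n$, this gives \eqref{nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The infimum in \eqref{stab} is at most $1$. If no constant worked, there would be a minimizing sequence for \eqref{hsm} along which the ratio of $\delta$ to this infimum tends to zero. By Lemma \ref{cc} and Theorem \ref{thm1}, a subsequence converges to $U$ up to symmetries. Near $U$ we have $F\le C_n\delta$, so this contradicts Proposition \ref{local}. Optimality of the exponent was shown in Remark \ref{sharp}.
\end{proof}

\subsection{The case of bounded $n-k$}\label{bounded}
It remains to treat sequences along which $m$ is constant. Here we keep the whole variable $z$. Thus $\Omega=\{y\ne0\}$, ``cylindrical'' means radial in $y$, and $\R^2$ is replaced by $\R^{m+1}$. Symmetric extremals keep their meaning. Put
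\[
A=\frac{n-p}p,\qquad a=\eps A=1-\frac sp,\qquad\ell=\frac{r_1}A,\qquad X=(X_1,X')=\sqrt A\Bigl(\log r_1,\frac z{r_1}\Bigr).
\]
Then $\rho$ is a constant multiple of $(r_1^Au)^p$, dilations translate $X_1$, and
\[
\nabla=a^{-1/2}\bigl(\partial_{X_1}-A^{-1/2}X'\cdot\partial_{X'},\ \partial_{X'}\bigr).
\]
Identities \eqref{hardyrep}--\eqref{key} hold with $b=y/r_1$ and $W=-m/a$. In the estimates, put $\eta=Y=V=0$, and replace $|\beta|$ by $1$ and the small factor $1/m$ by $\eps$. Five points need a different justification; the rest of the proof is unchanged.

\smallskip
\emph{(a) Lemma \ref{weights}.} Dilations and $z$-translations preserve $dX$ and $\nabla$. Their images of the box $\{1\le r_1<e^{1/\sqrt A},\ z\in[0,A^{-1/2})^m\}$ tile the half-space. On this box, $dX$ and $\nabla$ are uniformly equivalent to their Euclidean counterparts in the variables $\sqrt A(r_1,z)$. Summing the Sobolev inequality over the tiles gives $\|\sigma\|_{1+1/m}\le CK(\sigma)$, which replaces the $L^2$ bound. Then \eqref{ent} holds with $\frac14$ replaced by $\frac1{2(m+1)}$.

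\smallskip
\emph{(b) The limit problem.} Now $W_\infty$ is constant. Take each $\xi_i$ proportional to $X_i$, with $\Gamma=|\partial_\xi\cdot|^2$, and let $\mu_\infty$ be the standard Gaussian. The minimizers of $\mathcal F$ are all its translates. Implication \eqref{gauss} holds if $t$ is also orthogonal to $\zeta_1,\dots,\zeta_m$. In Proposition \ref{uniq} this is automatic, as $t$ is even in $X'$.

\smallskip
\emph{(c) Proposition \ref{conv}.} In Step 2 use the tiles from (a), with the exponent $1+\frac1{m+1}$ in place of $\frac32$. As $u$ is nonincreasing in $|z|$, the selected tile may be taken to touch $\{z=0\}$. A dilation then moves it into a fixed ball. The limit is even in $X'$, so it is a translate of $\rho_\infty$ in $\xi_1$.

\smallskip
\emph{(d) Lemma \ref{cut}.} We first show that $|P|\le C$. Around any point $(r_0,z_0)$ use the variables $x'=A(r_1-r_0,z-z_0)/r_0\in\R^{m+1}$. For $|x'|<4$, equation \eqref{el} becomes
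\[
-\dv\bigl(w\,j(Du)\bigr)=w\,\Lambda\rho^\eps(r_0/r_1)^pu^{p-1},\qquad w=(1+x_1'/A)^{k-1}.
\]
Here $\log w$ is bounded in $C^1$. Since $\int\rho^{1+\eps}dX=1$, the norm of $\rho^\eps$ in $L^{1+1/\eps}(dx')$ on this ball is at most $(CA^{m+1})^\eps\le C$. Harnack's inequality \cite{Se} and the interior gradient estimate \cite{DB}, in the fixed dimension $m+1$, give $|D_{x'}u(0)|\le Cu(0)$. That is, $|P|\le C$.

Inequalities \eqref{diff} and \eqref{hess} remain valid for $i=1$. By symmetry of the Hessian, $|\partial_{r_1}\log|Df||\le1_{\{f_1>0\}}|D\log f_1|$ a.e. So Hardy's inequality in $y$ alone gives
\[
\int t^2d\nu\le C\int t^2P_1^2\,d\nu+C\eps\D(t).
\]
By \eqref{el2} and $|P|\le C$, the same bound holds for $\int t^2d\mu$. This is \eqref{hardy2} with $P_1$ in place of $|P|$. Defining $\chi$ as a function of $P_1$, we conclude as before. We still have $|P|\ge\delta_0$ on the support of $\chi$, and $\chi\to1$ a.e.

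\smallskip
\emph{(e) Proposition \ref{gap}.} Expand in spherical harmonics in $y$ only. Degree $0$ is covered by (b). Degree $l\ge1$ gives $v_l=l/a>1$.

\smallskip
This completes the proofs of Theorems \ref{thm1} and \ref{thm2}. \qed

\appendix
\section{Concentration-Compactness and Symmetrization}\label{appA}
The following is a version of the compactness theorem in \cite{BT}.

\begin{lemma}\label{cc}
Let $k>p$, $N(u_j)=1$ and $E(u_j)\to S^p$. After dilations and $z$-translations, a subsequence converges in $D^{1,p}(\R^n)$.
\end{lemma}

\begin{proof}
Tile $\{y\ne0\}$ by images $Q$ of $\{1<|y|<2\}\times(0,1)^m$ under these transformations. On each tile,
\[
\Bigl(\int_Q|y|^{-s}|u_j|^q\Bigr)^{p/q}\le C_n\int_Q\bigl(|Du_j|^p+|y|^{-p}|u_j|^p\bigr).
\]
Summing and using Hardy's inequality, we see that some tile carries a fixed fraction of $N(u_j)$. Since $q<\frac{np}{n-p}$, Rellich's theorem lets us assume that $u_j\rightharpoonup u\ne0$.

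Take cutoffs $\theta\in C_c^\infty(\{y\ne0\})$ with $0\le\theta\le1$ and $|D\theta|\le C_n/|y|$, equal to $1$ on larger and larger sets. Then $\|uD\theta\|_p\to0$. Apply \eqref{hsm} to $\theta u_j$ and $(1-\theta)u_j$, and use $\theta^p+(1-\theta)^p\le1$. In the limit,
\[
N(u)^{p/q}+(1-N(u))^{p/q}\le1 .
\]
So $N(u)=1$ and $E(u)=\lim E(u_j)$, which gives strong convergence.
\end{proof}

An extremal cannot change sign, as one sees by applying \eqref{hsm} to its positive and negative parts. A nonnegative extremal is positive by the strong maximum principle. Steiner symmetrization in $y$ does not increase $E$. It strictly increases $N$ unless the function is already radially nonincreasing in $y$ \cite[Theorem 3.4]{LL}. So every positive extremal has this property. Steiner symmetrization in $z$ preserves it, preserves $N$ and does not increase $E$. Hence it turns every positive extremal into a symmetric one; compare \cite{SSW}.

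\section{Some Useful Inequalities}\label{appB}
With constants depending only on $p$,
\begin{equation}\label{breg}
\B(a,a')\sim(|a|+|a'|)^{p-2}|a-a'|^2,\qquad|j(a)-j(a')|\le C(|a|+|a'|)^{p-2}|a-a'| .
\end{equation}
As $a,a'\to a_0\ne0$,
\begin{equation}\label{taylor}
\B(a,a')=\Bigl(\frac p2+o(1)\Bigr)j'(a_0)[a'-a].
\end{equation}

Let $u$ be a symmetric extremal. It is locally bounded in $\{y\ne0\}$, where \eqref{el} is subcritical. Hence it is $C^{1,\alpha}_{\rm loc}$ there \cite{DB}, and smooth where $Du\ne0$. The set $\{Du=0\}$ has measure zero, because the right-hand side of \eqref{el} is positive \cite{Lou}. If $p>2$, the usual difference quotient argument gives $|Du|^{(p-2)/2}Du\in W^{1,2}_{\rm loc}(\{y\ne0\})$, since the right-hand side is locally Lipschitz; see also \cite{DS}.

Let $gu\in D^{1,p}(\R^n)$. Since $u$ is $p$-superharmonic, the logarithmic Caccioppoli inequality gives $\|gDu\|_p\le\frac p{p-1}\|D(gu)\|_p$. If $g\ge0$, test \eqref{el} with $(g\wedge M)^pu$ and let $M\to\infty$. This gives Picone's identity \cite{AH}:
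\begin{equation}\label{picone}
E(gu)=\int\B\bigl(gDu,D(gu)\bigr)\,dx+E(u)\int g^p\,d\mu .
\end{equation}

\end{document}
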